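\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Sh{{\mathfrak s}}

\title{Exceptional Hahn and Jacobi polynomials\\ from a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Dur\'an's theorem that certain Casorati determinants of Hahn polynomials, and Wronskian type determinants of Jacobi polynomials, are complete orthogonal systems of eigenfunctions of a second order operator. The admissibility condition says that the form $\langle p,Q(D)p\rangle$ is semidefinite, where $D$ is the classical operator and $Q$ is an explicit polynomial. In the Hahn case, the theorem follows by completing the squares in this form. In the Jacobi case, it follows from variation of constants and integration by parts, with no passage to the limit. The Cauchy--Schwarz inequality then shows that admissibility is equivalent to the regularity of the Jacobi weight, as Dur\'an conjectured.
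\end{abstract}

\section{Introduction}
In \cite{Du}, Dur\'an attached to each pair of finite sets of positive integers a family of exceptional Hahn polynomials and a family of exceptional Jacobi polynomials. His main result is that both families are eigenfunctions of a second order operator and that, under suitable conditions, they are orthogonal and complete for an explicit measure (\cite{Du}, Theorems 3.3, 4.3, 5.2 and 6.2; we always refer to the arXiv version). Our aim is to prove this result directly. The only facts on orthogonal polynomials that we take for granted are the classical formulas listed in Section 2.

Exceptional polynomials miss finitely many degrees, so their completeness is not automatic, and their weights have denominators which may vanish. In \cite{Du} the Hahn case is transferred by duality to a Christoffel transform of the dual Hahn measure, and the Jacobi case is reached by letting $N\to\infty$. That a regular Jacobi weight forces admissibility is proved there with a Pochhammer contour, following \cite{DP}. The converse is conjectured, and it is proved under an additional inequality by means of limits of discrete measures and two inductions. A general criterion of this kind is announced in \cite{GFGM}, with the proof postponed; we know of no published proof.

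The usual route to completeness in the continuous case, due to G\'omez-Ullate, Grandati and Milson \cite{GGM}, is to show that the family spans all the multiples of a fixed polynomial. Their original dimension count had a gap, found by Dur\'an, which also affected \cite{Du}. As explained in \cite{GGM2}, it has been repaired both with the theory of trivial monodromy \cite{GGM2} and by duality \cite{Du2}. We keep this route, but we obtain the required multiples from the formula of variation of constants (Lemma \ref{key}).

We now fix the notation and describe the contents. Let $\F=(F_1,F_2)$ be a pair of finite sets of positive integers, with $k_1$ and $k_2$ elements and $k=k_1+k_2\ge1$. Put
$$
u=\sum_{f\in F_1}f+\sum_{f\in F_2}f-\binom{k_1+1}2-\binom{k_2}2,\qquad \alpha'=\alpha+k,\quad \beta'=\beta+k_1-k_2 .
$$
In the determinants below, $j$ labels the columns, and a line marked $f\in F_i$ stands for one row for each $f$, in increasing order. With $(a)_j$ the Pochhammer symbol, write
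\begin{align*}
s_j(x)&=(N-x-k+1)_{k-j}(N+\beta-x-j+1)_j,\\
\pi_\epsilon(x)&=\prod_{i=1}^{k_2}(N-x-k+1)_{k_2-i+\epsilon}(N+\beta-x-i+2)_{i-1},\quad \epsilon=0,1 .
\end{align*}
For $n\in\NN\setminus F_1$, where $\NN=\{0,1,\dots\}$, the Hahn determinants of \cite{Du} are
\begin{equation}\label{defh}
h^\F_{n+u}(x)=\frac1{\pi_0(x)}\left|\begin{array}{cl}
h_n^{\alpha,\beta,N}(x+j)&\\
h_f^{\alpha,\beta,N}(x+j)&\scriptstyle f\in F_1\\
s_j(x)h_f^{\alpha,-\beta,\beta+N}(x+j)&\scriptstyle f\in F_2
\end{array}\right|_{0\le j\le k}.
\end{equation}
Delete the first row and replace $\pi_0$ by $\pi_1$. The result is called $\Omega_N(x)$ if the column $j=k$ is also deleted, and $\Lambda_N(x)$ if the column $j=k-1$ is deleted instead. Section 3 gives the difference equation for $h^\F_{n+u}$. In Section 4 we prove that, in the admissible case, those with $n\le N$ form an orthogonal basis for
\begin{equation}\label{omN}
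\omega_N=\sum_{x=0}^{N-k_1}\frac{\binom{\alpha+k+x}{x}\binom{\beta+N-k_2-x}{N-k_1-x}}{\Omega_N(x)\Omega_N(x+1)}\,\delta_x
\end{equation}
(Theorem \ref{thH}). One run of the Gram--Schmidt process yields the nonvanishing of $\Omega_N$, the measure, its sign, the orthogonality and the norms. A supplementary clause of \cite{Du}, Theorem 4.3, about the sign of $\omega_N$ is false as printed (Remark \ref{rem}); Corollary \ref{cor} is a corrected version.

The Jacobi determinants are
\begin{equation}\label{defP}
P^\F_{n+u}(x)=\frac1{(1+x)^{k_2(k_2-1)}}\left|\begin{array}{cl}
(-1)^j(P_n^{\alpha,\beta})^{(j)}(x)&\\
(-1)^j(P_f^{\alpha,\beta})^{(j)}(x)&\scriptstyle f\in F_1\\
(\beta-f)_j(1+x)^{k-j}P_f^{\alpha+j,-\beta-j}(x)&\scriptstyle f\in F_2
\end{array}\right|_{0\le j\le k}.
\end{equation}
We get $\Omega(x)$ by deleting the first row and the last column and changing $(1+x)^{k-j}$ to $(1+x)^{k-1-j}$. Section 5 gives the differential equation for $P^\F_{n+u}$. In Section 6 we prove that, if
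\begin{equation}\label{reg}
\alpha'>-1,\qquad \beta'>-1,\qquad \Omega(x)\ne0\ \text{ for } x\in[-1,1],
\end{equation}
then these polynomials form an orthogonal basis for the weight
$$
\omega(x)=\frac{(1-x)^{\alpha'}(1+x)^{\beta'}}{\Omega(x)^2},\qquad -1<x<1,
$$
and that (\ref{reg}) is equivalent to admissibility (Theorem \ref{thJ}). The Hahn and Jacobi proofs are independent of each other.

Several ingredients are not new. The intertwining relations of Sections 3 and 5 are those of Crum \cite{Cr} and their discrete analogues \cite{OS}, and admissibility extends the condition of Krein and Adler \cite{Kr,Ad}. Lemma \ref{AA} is familiar from higher order supersymmetry \cite{AIS}. The Wronskian form of (\ref{defP}) and a direct count of its degree are in \cite{Bo}. We include proofs of all that we use. Section 4 is inspired by the known correspondence between Christoffel transforms and Cholesky factorizations \cite{KG,CMMV}. Under it, our Gram--Schmidt vectors match the dual polynomials of \cite{Du}, but the proof needs neither those polynomials nor Christoffel's formula.

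\section{Preliminaries}
Let $\PP$ be the space of real polynomials, and let $f^*=\max F_2$, with $\max\emptyset=0$. Except in Section 4, where less is needed, the real parameters $\alpha,\beta$ satisfy the standing assumptions of \cite{Du}:
\begin{equation}\label{S}
\begin{aligned}
&\alpha,\ \beta,\ \alpha+\beta\ne-1,-2,\dots,\\
&\alpha-\beta,\ \beta-f^*-1\ne-1,-2,\dots\quad\text{if }F_2\ne\emptyset .
\end{aligned}
\end{equation}
Write $\lambda(s)=s(s+\alpha+\beta+1)$. Since $\lambda(s)-\lambda(t)=(s-t)(s+t+\alpha+\beta+1)$, the numbers $\lambda(n)$, $n\in\NN$, and $\lambda(f-\beta)$, $f\in F_2$, are pairwise distinct.

\subsection{Hahn and Jacobi polynomials}
For the classical formulas see \cite{KLS}, Sections 9.5 and 9.8, and \cite{Sz}, Chapter IV. The Hahn polynomials
$$
h_n(x)=h_n^{\alpha,\beta,N}(x)=\sum_{j=0}^n\frac{(-n)_j(-x)_j(n+\alpha+\beta+1)_j(j-N)_{n-j}}{(\alpha+1)_j\,j!}
$$
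satisfy $h_n(0)=(-N)_n$ and, with $\Delta v(x)=v(x+1)-v(x)$,
\begin{equation}\label{heq}
(x+\alpha+1)(x-N)\Delta h_n(x)-x(x-N-\beta-1)\Delta h_n(x-1)=\lambda(n)h_n(x).
\end{equation}
If $N$ is a positive integer and $0\le n,m\le N$, then
\begin{gather}\label{hort}
\sum_{x=0}^N\binom{\alpha+x}x\binom{\beta+N-x}{N-x}h_n(x)h_m(x)=\nu_n^N\delta_{n,m},\\
\nonumber
\nu_n^N=\frac{n!\,(n+\alpha+\beta+1)_{N+1}(\beta+1)_n}{(N-n)!\,(2n+\alpha+\beta+1)(\alpha+1)_n}.
\end{gather}
These identities are rational in $\alpha$ and $\beta$, so they require no positivity.

The Jacobi polynomials $P_n=P_n^{\alpha,\beta}$ satisfy $DP_n=\lambda(n)P_n$, where $\partial=d/dx$, $w_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta$ and
\begin{equation}\label{D}
D=D_{\alpha,\beta}=(x^2-1)\partial^2+(\alpha-\beta+(\alpha+\beta+2)x)\partial=-w_{\alpha,\beta}^{-1}\,\partial\, w_{\alpha+1,\beta+1}\,\partial .
\end{equation}
The function $(1+x)^{-\beta}P_f^{\alpha,-\beta}$ is an eigenfunction of $D$ with eigenvalue $\lambda(f-\beta)$, and
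\begin{equation}\label{der}
\partial^j\big((1+x)^{-\beta}P_f^{\alpha,-\beta}\big)=(-1)^j(\beta-f)_j(1+x)^{-\beta-j}P_f^{\alpha+j,-\beta-j}.
\end{equation}
Under (\ref{S}), $h_n$ and $P_n$ have degree $n$, while $h_f^{\alpha,-\beta,\beta+N}$ and $P_f^{\alpha,-\beta}$, $f\in F_2$, have degree $f$.

For $p\in\PP$, let $L(p)$ be the analytic continuation in $(\alpha,\beta)$ of $\int_{-1}^1p\,w_{\alpha,\beta}$. By the beta integral it exists for $\alpha,\beta\ne-1,-2,\dots$. It is still given by the integral if $(1-x^2)^j$ divides $p$ and $\alpha+j,\beta+j>-1$. The classical orthogonality continues to
\begin{equation}\label{jort}
L(P_nP_m)=\nu_n\delta_{n,m},\qquad
\nu_n=\frac{2^{\alpha+\beta+1}\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{n!\,(2n+\alpha+\beta+1)\Gamma(n+\alpha+\beta+1)} .
\end{equation}

\subsection{Admissibility}
Consider the polynomial
$$
Q(z)=\prod_{f\in F_1}(z-\lambda(f))\prod_{f\in F_2}(z-\lambda(f-\beta)).
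$$

\begin{definition}
The data $\alpha,\beta,N,\F$ are \emph{Hahn admissible} if the numbers $Q(\lambda(n))\nu^N_n$, $n\in\{0,\dots,N\}\setminus F_1$, all have the same sign. The data $\alpha,\beta,\F$ are \emph{Jacobi admissible} if $Q(\lambda(n))\nu_n\ge0$ for all $n\in\NN$.
\end{definition}

These are Definitions 2.5 and 2.7 of \cite{Du}, because the functions used there differ from ours by positive factors.

\subsection{Leading terms of determinants}
\begin{lemma}\label{lead}
Let $\gamma_1,\dots,\gamma_k$ be distinct real numbers, $\gamma=\sum_i\gamma_i-\binom k2$, and $c_i\ne0$.
\begin{enumerate}
\item If $y_i=t^{\gamma_i}(c_i+\cdots)$, with convergent series all in $t$ or all in $1/t$, then their Wronskian is $t^\gamma(c+\cdots)$ with $c\ne0$.
\item If $y_i\sim t^{\gamma_i}(c_i+\cdots)$ as $t\to+\infty$, with asymptotic series in $1/t$, then $\det(y_i(t+j))_{0\le j<k}\sim ct^\gamma$ with $c\ne0$.
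\end{enumerate}
\end{lemma}

\begin{proof}
The second determinant equals $\det(\Delta^jy_i)$. The expansions of $y_i^{(j)}$ and $\Delta^jy_i$ both start with $c_i\gamma_i(\gamma_i-1)\cdots(\gamma_i-j+1)t^{\gamma_i-j}$. Hence $c=\prod_ic_i\prod_{i<l}(\gamma_l-\gamma_i)$.
\end{proof}

\section{Casorati determinants as eigenfunctions of second order difference operators}
Here $N$ is any real number. Let $\mu$ and $\tilde\mu$ satisfy
$$
\mu(x+1)=(x-N)\mu(x),\qquad \tilde\mu(x+1)=(x-N-\beta)\tilde\mu(x).
$$
In this section we take $\mu=\Gamma(x-N)$ and $\tilde\mu=\Gamma(x-N-\beta)$, for large $x$. In the next one we take $\mu=(-N)_x$ and $\tilde\mu=(-N-\beta)_x$, for $x\in\NN$.

Write $\Sh_jv(x)=v(x+j)$. Equation (\ref{heq}) says that $T(\mu h_n)=\lambda(n)\mu h_n$, where $T=a\Sh_1+b\Sh_0+c\Sh_{-1}$ and
\begin{gather*}
a(x)=x+\alpha+1,\qquad c(x)=x(x-N-1)(x-N-\beta-1),\\
b(x)=-(x+\alpha+1)(x-N)-x(x-N-\beta-1).
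\end{gather*}
The substitution $(\beta,N)\to(-\beta,\beta+N)$ only adds the constant $\beta(\alpha+1)$ to $T$. Therefore the $k$ \emph{seeds}
$$
\mu h_f\quad(f\in F_1),\qquad \tilde\mu h_f^{\alpha,-\beta,\beta+N}\quad(f\in F_2),
$$
denoted $\phi_1,\dots,\phi_k$, are eigenfunctions of $T$ whose eigenvalues are the $k$ roots of $Q$.

Let $C(x)=\det(\phi_i(x+j))_{0\le j<k}$. Let $C[v](x)$ be the determinant with rows $v(x+j),\phi_1(x+j),\dots,\phi_k(x+j)$, $0\le j\le k$. Its expansion along the first row has the form
\begin{equation}\label{exp}
C[v](x)=C(x+1)v(x)+\dots+(-1)^{k-1}C_1(x)v(x+k-1)+(-1)^kC(x)v(x+k).
\end{equation}

\begin{lemma}\label{conv}
For $n\in\NN\setminus F_1$, $h^\F_{n+u}$ and $\Omega_N$ are polynomials in $x$ and $N$, of degrees $n+u$ and $u+k_1$ in $x$. For both choices of $\mu,\tilde\mu$,
\begin{equation}\label{CE}
C=E\Omega_N,\qquad C[\mu h_n]=(-1)^{k_2}\mu(x+k_1)E\,h^\F_{n+u},
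\end{equation}
where $E(x)=(-1)^{k_1k_2}\prod_{j=0}^{k_1-1}\mu(x+j)\prod_{j=0}^{k_2-1}\tilde\mu(x+j)$. For the first choice, also $C_1=(x+k-1-N)E\Lambda_N$.
\end{lemma}

\begin{proof}
Expand along the rows of $F_2$, with $\epsilon=0$ for $h^\F_{n+u}$ and $\epsilon=1$ for $\Omega_N$. The $i$-th column of any minor of these rows has an index $j$ with $i-1\le j\le k_1+i-\epsilon$. So $s_j$ is divisible by the $i$-th factor of $\pi_\epsilon$, and both quotients are polynomials.

The three identities follow by taking out of the rows and columns the factors displayed in
$$
s_j=(-1)^k\frac{\mu(x+k)}{\tilde\mu(x)}\,\frac{\tilde\mu(x+j)}{\mu(x+j)},\qquad
\pi_\epsilon=(-1)^{\epsilon k_2}\prod_{i=1}^{k_2}\frac{\mu(x+k)}{\tilde\mu(x)}\,\frac{\tilde\mu(x+i-1)}{\mu(x+k_1+i-\epsilon)}.
$$
For the second choice of $\mu,\tilde\mu$ this applies to generic $N$, which suffices because (\ref{CE}) is then polynomial in $N$. So far we have only used that the entries of (\ref{defh}) are defined.

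For the degrees use the first choice. By Stirling's series, the functions $\phi_i/\mu$ satisfy part 2 of Lemma \ref{lead}, with exponents $f$ for $f\in F_1$ and $f-\beta$ for $f\in F_2$. Their determinant is $E\Omega_N/\prod_{j<k}\mu(x+j)\sim\pm x^{-k_2(k_1+\beta)}\Omega_N$. Hence
\begin{equation}\label{deg}
\deg\Omega_N=\sum_{f\in F_1}f+\sum_{f\in F_2}(f-\beta)-\binom k2+k_2(k_1+\beta)=u+k_1 .
\end{equation}
The same count with $n$ adjoined to $F_1$ gives $\deg h^\F_{n+u}=n+u$.
\end{proof}

\begin{theorem}\label{eigH}
For $n\in\NN\setminus F_1$ we have $(g_{-1}\Sh_{-1}+g_0\Sh_0+g_1\Sh_1)h^\F_{n+u}=\lambda(n)h^\F_{n+u}$, where
\begin{align*}
g_{-1}(x)&=x(x-N-\beta-1+k_2)\,\Omega_N(x+1)/\Omega_N(x),\\
g_0(x)&=b(x+k)+\Delta\big((x+\alpha+k)(x-N-1+k)\Lambda_N(x)/\Omega_N(x)\big),\\
g_1(x)&=(x+\alpha+k+1)(x-N+k_1)\,\Omega_N(x)/\Omega_N(x+1).
\end{align*}
\end{theorem}

\begin{proof}
Put $Av=(-1)^kC[v]/C$ and $\hat T=\hat a\Sh_1+\hat b\Sh_0+\hat c\Sh_{-1}$. By (\ref{exp}), the coefficients of $\Sh_{k+1}$, $\Sh_k$ and $\Sh_{-1}$ in $AT-\hat TA$ vanish if we choose
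$$
\hat a=a(x+k),\quad \hat b=b(x+k)+\Delta\Big(a(x+k-1)\frac{C_1}C\Big),\quad \hat c=c(x)\frac{C(x+1)C(x-1)}{C(x)^2}.
$$
Then $AT-\hat TA$ involves only $\Sh_0,\dots,\Sh_{k-1}$, and it annihilates the $k$ seeds. As $C(x)\ne0$ for large $x$, it is zero. So
$$
A(\mu h_n)=(-1)^{k_1}\mu(x+k_1)h^\F_{n+u}/\Omega_N
$$
is an eigenfunction of $\hat T$ with eigenvalue $\lambda(n)$. By Lemma \ref{conv}, conjugating $\hat T$ by $\mu(x+k_1)/\Omega_N$ gives the stated coefficients.
\end{proof}

\section{Exceptional Hahn polynomials}
Now $N$ is a positive integer, $F_1\subset\{1,\dots,N\}$ and $M=N-k_1$. Instead of (\ref{S}), we only assume the following consequences of it:
\begin{equation}\label{H}
\begin{aligned}
&(\alpha+1)_{N+f^*}(\beta+1)_N(\alpha+\beta+1)_{2N+1}\ne0;\quad \beta\ne0,1,\dots,f^*\text{ if }F_2\ne\emptyset;\\
&\lambda(0),\dots,\lambda(N)\text{ and }\lambda(f-\beta),\ f\in F_2,\text{ are pairwise distinct.}
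\end{aligned}
\end{equation}
Put $\kappa=(\alpha+1)_k(\beta+1)_{k_1-k_2}\ne0$, where $(z)_{-j}=1/(z-j)_j$.

\begin{theorem}\label{thH}
The following conditions are equivalent.
\begin{enumerate}
\item $\alpha,\beta,N,\F$ are Hahn admissible.
\item $\Omega_N(x)\ne0$ for $x=0,\dots,M+1$, and the measure $\omega_N$ in (\ref{omN}) is either positive or negative.
\end{enumerate}
When they hold, the polynomials $h^\F_{n+u}$, $n\in\{0,\dots,N\}\setminus F_1$, form an orthogonal basis of $L^2(\omega_N)$, and
\begin{equation}\label{normH}
\kappa\int h^\F_{n+u}h^\F_{m+u}\,d\omega_N=Q(\lambda(n))\nu_n^N\delta_{n,m}.
\end{equation}
\end{theorem}

\begin{proof}
We work with real sequences on $\NN$, on which $T$ acts because $c(0)=0$. Let $V_x$ be the space of sequences supported in $\{0,\dots,x\}$, with $V_{-1}=0$. By (\ref{H}), $E(x)\ne0$ for $0\le x\le M+1$, so $C$ and $\Omega_N$ have the same zeros in this range.

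We have $C(0)\neq0$. Indeed, $(T^jv)(0)$ is a combination of $v(0),\dots,v(j)$, so $\det((T^j\phi_i)(0))_{0\le j<k}$ is a multiple of $C(0)$. This determinant is $\prod_i\phi_i(0)\ne0$ times the Vandermonde determinant of the roots of $Q$.

\smallskip
\emph{The form.} For $y\in V_N$ and any sequence $v$, put
$$
B(y,v)=\sum_{x=0}^N\varrho(x)\,y(x)\,(Q(T)v)(x),\qquad
\varrho(x)=\frac{\binom{\alpha+x}x\binom{\beta+N-x}{N-x}}{\mu(x)^2}.
$$
By (\ref{hort}), the sequences $\mu h_0,\dots,\mu h_N$ form a basis of $V_N$, and
\begin{equation}\label{Bdiag}
B(\mu h_n,\mu h_m)=Q(\lambda(n))\nu_n^N\delta_{n,m}.
\end{equation}
Thus $B$ is symmetric on $V_N$, and its radical $R$ is spanned by the $k_1$ seeds $\mu h_f$, $f\in F_1$.

Since $c(1),\dots,c(N)\ne0$, the operator $T$ moves the last nonzero entry of a sequence one place to the right, as long as that entry lies before $N$. A nonzero $v\in R\cap V_M$ would therefore give $k_1+1$ independent elements $v,Tv,\dots,T^{k_1}v$ of $R$. Hence $V_N=V_M\oplus R$, and condition 1 says exactly that $B$ is definite on $V_M$.

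\smallskip
\emph{One Gram--Schmidt step.} Let $0\le x\le M$, and suppose that $e_x\in V_x$ satisfies $e_x(x)=1$ and $B(e_x,V_{x-1})=0$. As $T$ is tridiagonal, $B(e_x,v)$ is a linear combination of $v(x),\dots,v(x+k)$. Its first and last coefficients are
$$
d_x=B(e_x,e_x),\qquad t_x=\varrho(x)(x+\alpha+1)_k\ne0 .
$$
This combination vanishes on every seed, because $Q(T)\phi_i=0$. Replace the last column of $C[v](x)$ by the same combination of the columns. Only the top entry survives, so
\begin{equation}\label{cram}
t_x\,C[v](x)=(-1)^kC(x)\,B(e_x,v).
\end{equation}
Comparing the coefficients of $v(x)$ gives
\begin{equation}\label{piv}
t_x\,C(x+1)=(-1)^kC(x)\,d_x .
\end{equation}

\smallskip
\emph{Conclusion.} The Gram--Schmidt process produces $e_x$ provided that $d_0,\dots,d_{x-1}\ne0$. Under condition 1 no $d_x$ can vanish, and then (\ref{piv}) and $C(0)\ne0$ show that $C(1),\dots,C(M+1)\ne0$. Under condition 2, (\ref{piv}) shows successively that $d_0,\dots,d_M\ne0$. In both cases $e_0,\dots,e_M$ is a $B$-orthogonal basis of $V_M$, and since $V_N=V_M\oplus R$,
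\begin{equation}\label{pars}
B(y,v)=\sum_{x=0}^M\frac{B(e_x,y)B(e_x,v)}{d_x},\qquad y,v\in V_N .
\end{equation}
By (\ref{cram}) and (\ref{CE}),
$$
B(e_x,\mu h_n)=\tau_x\,h^\F_{n+u}(x),\qquad \tau_x=(-1)^{k_1}t_x\,\mu(x+k_1)/\Omega_N(x)\ne0 .
$$
Now $\varrho(x)=\binom{\beta+N}N\frac{(\alpha+1)_x}{x!\,\mu(x)\tilde\mu(x)}$ and $\frac{E(x)}{E(x+1)}=\frac{\mu(x)\tilde\mu(x)}{\mu(x+k_1)\tilde\mu(x+k_2)}$. So (\ref{piv}) gives
$$
\frac{\tau_x^2}{d_x}
=\binom{\beta+N}N\frac{(-1)^k(\alpha+1)_{x+k}\,(-N)_{x+k_1}}{x!\,(-N-\beta)_{x+k_2}\,\Omega_N(x)\Omega_N(x+1)}
=\kappa\,\omega_N(\{x\}).
$$
Hence the masses of $\omega_N$ have a common sign if and only if the $d_x$ do, that is, if and only if $B$ is definite on $V_M$. This proves the equivalence. Taking $y=\mu h_n$ and $v=\mu h_m$ in (\ref{pars}) and using (\ref{Bdiag}), we get (\ref{normH}). Finally, $M+1$ orthogonal functions of nonzero norm on $M+1$ points form a basis.
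\end{proof}

\begin{remark}\label{rem}
By (\ref{normH}), the sign of $\omega_N$ is that of $\kappa Q(0)\nu_0^N$. Theorem 4.3 of \cite{Du} adds that this sign is positive whenever $N>\max\{0,-\lfloor\alpha+\beta+1\rfloor\}$. That bound is not sufficient. The data $\alpha=\beta=0$, $N=2$, $\F=(\{2\},\emptyset)$ are Hahn admissible, but $\Omega_N=6x^2-12x+2$ and $\omega_N=-\frac14(\delta_0+\delta_1)$. The bound has to depend on $\F$; see Corollary \ref{cor}.
\end{remark}

\section{Wronskians as eigenfunctions of second order differential operators}
From now on we assume (\ref{S}), and the seeds $\phi_1,\dots,\phi_k$ are
$$
P_f\quad(f\in F_1),\qquad (1+x)^{-\beta}P_f^{\alpha,-\beta}\quad(f\in F_2).
$$
They are eigenfunctions of $D$ whose eigenvalues are the roots of $Q$. Let $W$ be their Wronskian, and let
$$
Ay=\frac{\operatorname{Wr}(\phi_1,\dots,\phi_k,y)}{W}=\sum_{j=0}^ka_jy^{(j)},\qquad a_k=1,\quad a_{k-1}=-\frac{W'}W .
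$$
By (\ref{der}), the definitions of $\Omega$ and $P_{n+u}^\F$ read
\begin{equation}\label{PW}
\Omega=(-1)^{\binom k2}(1+x)^{k_2(k_1+\beta)}W,\qquad P^\F_{n+u}=(1+x)^{k_2}\,\Omega\,AP_n .
\end{equation}

\begin{lemma}\label{ends}
For $n\in\NN\setminus F_1$, $P^\F_{n+u}$ and $\Omega$ are polynomials of degrees $n+u$ and $u+k_1$, and they do not vanish at $\pm1$.
\end{lemma}

\begin{proof}
Up to sign, $P^\F_{n+u}$ is the function $\Omega$ of the pair $(F_1\cup\{n\},F_2)$. So it is enough to treat $\Omega$, allowing $0\in F_1$. With $t=1+x$,
$$
Dt^\gamma=\lambda(\gamma)t^\gamma-2\gamma(\gamma+\beta)t^{\gamma-1}.
$$
Thus $D$ lowers the order of a function at $-1$ by exactly one, unless that order is $0$ or $-\beta$.

The seeds of $F_1$ span a $D$-invariant space of dimension $k_1$. Its elements have exactly $k_1$ different orders, which lie in $\NN$ and must therefore be $0,\dots,k_1-1$. The orders in the span of the seeds of $F_2$ lie among the nonzero numbers $j-\beta$, $0\le j\le f^*$, so they must be $-\beta,\dots,k_2-1-\beta$. These $k$ orders are distinct. Applying Lemma \ref{lead} to a basis which realizes them, we find that $W$ has order $-k_2(k_1+\beta)$. Hence $\Omega$, which is a polynomial divided by a power of $1+x$, is a polynomial with $\Omega(-1)\ne0$.

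At $x=1$ the same formula holds with $t=1-x$ and $\gamma+\alpha$ in place of $\gamma+\beta$. The orders in the span of all the seeds are then $0,\dots,k-1$, so $W(1)\ne0$. The degree follows from Lemma \ref{lead} at infinity, as in (\ref{deg}).
\end{proof}

Applying $A$ successively to $1,x,\dots,x^k$ shows that
\begin{equation}\label{coef}
a_j\in\PP\,A(1)+\PP\,A(x)+\dots+\PP\,A(x^j).
\end{equation}
In particular, by (\ref{PW}) and Lemma \ref{ends}, each $(1+x)^{k_2}\Omega a_j$ is a polynomial.

\begin{theorem}\label{eigJ}
For $n\in\NN\setminus F_1$ we have $((1-x^2)\partial^2+g_1\partial+g_0)P^\F_{n+u}=-\lambda(n)P^\F_{n+u}$, where $z=\Omega'/\Omega$ and
\begin{align*}
g_1&=\beta-\alpha-2k_2-(\alpha+\beta+2k_1+2)x-2(1-x^2)z,\\
g_0&=-\lambda(k_1)+\big(\alpha-\beta+2k_2+(\alpha+\beta+2k_1)x\big)z+(1-x^2)\Omega''/\Omega .
\end{align*}
\end{theorem}

\begin{proof}
Put $r=W'/W=z-k_2(k_1+\beta)/(1+x)$ and
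$$
\hat D=D_{\alpha+k,\beta+k}+\lambda(k)+2xr+2(x^2-1)r' .
$$
By Leibniz's rule, the coefficients of $\partial^{k+2}$, $\partial^{k+1}$ and $\partial^k$ in $AD-\hat DA$ vanish. This operator annihilates the $k$ seeds, so
\begin{equation}\label{int}
AD=\hat DA .
\end{equation}
Moreover,
$$
(1+x)^{k_2}D_{\alpha+k,\beta+k}(1+x)^{-k_2}=D_{\alpha',\beta'}+\lambda(k_1)-\lambda(k)+\frac{2k_2(k_1+\beta)}{1+x}.
$$
Hence $y_n=P^\F_{n+u}/\Omega=(1+x)^{k_2}AP_n$ satisfies
\begin{equation}\label{SL}
\big(D_{\alpha',\beta'}+\lambda(k_1)+2xz+2(x^2-1)z'\big)y_n=\lambda(n)y_n .
\end{equation}
Multiplied by $-\Omega$, this is the stated equation.
\end{proof}

Write $w=w_{\alpha,\beta}$ and $\hat w=w_{\alpha+k,\beta+k}$. The formal adjoint of $A$ for these weights is
$$
A^*g=w^{-1}\sum_{j=0}^k(-1)^j(a_jg\hat w)^{(j)}.
$$

\begin{lemma}\label{AA}
$A^*A=Q(D)$.
\end{lemma}

\begin{proof}
By (\ref{D}), $D$ and $\hat D$ are formally symmetric for $w$ and $\hat w$. The adjoint of (\ref{int}) is then $DA^*=A^*\hat D$, so $A^*A$ commutes with $D$.

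A nonzero real formally symmetric operator $S$ has even order $2j$. If it commutes with $D$, the coefficient of $\partial^{2j+1}$ in $DS-SD$ shows that its leading coefficient $s$ satisfies $(x^2-1)s'=2jxs$. So $s=c(x^2-1)^j$, and $S-cD^j$ has lower order. By induction, $S$ is a polynomial in $D$.

For $S=A^*A$ this polynomial is monic of degree $k$. It vanishes at the $k$ roots of $Q$, because $A\phi_i=0$.
\end{proof}

\section{Exceptional Jacobi polynomials}
For $p,q\in\PP$, put $B(p,q)=L(p\,Q(D)q)$. By (\ref{jort}),
\begin{equation}\label{BJ}
B(P_n,P_m)=Q(\lambda(n))\nu_n\delta_{n,m}.
\end{equation}
So $B$ is symmetric, and Jacobi admissibility says that $B$ is positive semidefinite.

Let $\HH=L^2((-1,1),\hat w)$. By (\ref{PW}), division by $(1+x)^{k_2}\Omega$ is an isometry of $L^2(\omega)$ onto $\HH$, and it turns $P^\F_{n+u}$ into $AP_n$. Fix an integer $l\ge k_2+|\alpha|+|\beta|$ and put $\Theta=(1-x^2)^l\Omega$. The next lemma assumes neither (\ref{reg}) nor admissibility.

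\begin{lemma}\label{key}
\begin{enumerate}
\item $\Omega\PP\subset A\PP$. In particular, $\Theta\PP\subset A\PP$.
\item $\Theta\PP$ is a dense subspace of $\HH$.
\item If $p,q\in\PP$ and $Aq\in\Theta\PP$, then $B(p,q)=\int_{-1}^1(Ap)(Aq)\,\hat w$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $p\in\PP$, and let $W_i$ be the Wronskian of the seeds other than $\phi_i$ (equal to $1$ if $k=1$). By variation of constants, the equation $Aq=\Omega p$ is solved by
$$
q=\sum_{i=1}^k(-1)^{k-i}\phi_i\int\frac{\Omega W_i}{W}\,p ,
$$
with any choice of primitives. Apply (\ref{PW}) and Lemma \ref{ends} to $W$ and $W_i$. If $\phi_i$ comes from $F_1$, then $\Omega W_i/W\in(1+x)^{k_2}\PP$, and the $i$-th term is a polynomial. If $\phi_i$ comes from $F_2$, then $\Omega W_i/W\in(1+x)^{k_1+\beta}\PP$. As $\beta$ is not a negative integer, there is a primitive in $(1+x)^\beta\PP$, and the $i$-th term is again a polynomial.

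2. Multiplication by $\Theta$ maps $L^2(\Theta^2\hat w)$ isometrically onto $\HH$. The measure $\Theta^2\hat w\,dx$ on $[-1,1]$ is finite, so $\PP$ is dense in $L^2(\Theta^2\hat w)$ by Weierstrass' theorem.

3. Let $g=Aq$. Each $a_jg\hat w$ lies in $(1-x^2)^{l-k_2+k}w\,\PP$. So we may integrate by parts $k$ times without boundary terms, and $A^*g\in(1-x^2)^{l-k_2}\PP$. By Lemma \ref{AA},
\[
\int_{-1}^1(Ap)\,g\,\hat w=\int_{-1}^1p\,(A^*g)\,w=L(p\,A^*Aq)=B(p,q).\qedhere
\]
\end{proof}

\begin{theorem}\label{thJ}
Condition (\ref{reg}) holds if and only if $\alpha,\beta,\F$ are Jacobi admissible. In that case the polynomials $P^\F_{n+u}$, $n\in\NN\setminus F_1$, form an orthogonal basis of $L^2(\omega)$, and
\begin{equation}\label{normJ}
\int_{-1}^1P^\F_{n+u}P^\F_{m+u}\,\omega=Q(\lambda(n))\nu_n\delta_{n,m}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (\ref{reg}). The functions $y_n=P^\F_{n+u}/\Omega$ are smooth on $[-1,1]$, so $P^\F_{n+u}\in L^2(\omega)$. By (\ref{SL}) and (\ref{D}),
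$$
(\lambda(n)-\lambda(m))\int_{-1}^1y_ny_m\,w_{\alpha',\beta'}=\Big[w_{\alpha'+1,\beta'+1}\,(y_ny_m'-y_n'y_m)\Big]_{-1}^1=0 .
$$
This is the orthogonality. The functions $AP_n$, $n\notin F_1$, span $A\PP$, which is dense in $\HH$ by parts 1 and 2 of Lemma \ref{key}. This is the completeness.

Given $n\notin F_1$, the same two parts provide $q=\sum_jc_jP_j$ such that $Aq\in\Theta\PP$ and $Aq$ is not orthogonal to $AP_n$. By part 3 and (\ref{BJ}),
$$
0\ne c_n\|AP_n\|_\HH^2=\langle AP_n,Aq\rangle_\HH=B(P_n,q)=c_nQ(\lambda(n))\nu_n .
$$
This gives (\ref{normJ}), and with it the admissibility.

Conversely, assume that $B$ is positive semidefinite, and let $p\in\PP$. Every $g\in\Theta\PP$ is of the form $Aq$, $q\in\PP$. Part 3 of Lemma \ref{key} and the Cauchy--Schwarz inequality give
$$
\Big(\int_{-1}^1(Ap)\,g\,\hat w\Big)^2=B(p,q)^2\le B(p,p)B(q,q)=B(p,p)\,\|g\|_\HH^2 .
$$
By the Riesz representation theorem, there is $y\in\HH$ such that all the moments of the integrable function $(Ap-y)\Theta\hat w$ vanish. Hence $Ap=y$ almost everywhere, that is, $Ap\in\HH$.

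A rational function in $\HH$ has no pole in $(-1,1)$. By (\ref{coef}), $a_{k-1}=-W'/W$ has no pole there either, so $\Omega$ has no zero in $(-1,1)$. By Lemma \ref{ends}, neither $\Omega$ nor $P^\F_u$ vanishes at $\pm1$. Since $\int(P^\F_u)^2\omega=\|AP_0\|_\HH^2<\infty$, we conclude that $\alpha',\beta'>-1$.
\end{proof}

It remains to settle when the Hahn measure is positive.

\begin{corollary}\label{cor}
Let $N$ be a positive integer with $F_1\subset\{1,\dots,N\}$ and $N+\alpha+\beta+2>0$. If $\alpha,\beta,\F$ are Jacobi admissible, then $\alpha,\beta,N,\F$ are Hahn admissible and $\omega_N$ is positive. If
$$
N>\max\{\max F_1,\ f^*-\beta,\ -\alpha,\ -\alpha-\beta\},
$$
then Hahn admissibility implies Jacobi admissibility, and hence the positivity of $\omega_N$.
\end{corollary}

\begin{proof}
For $0\le n\le N$,
$$
\frac{\kappa\nu_n^N}{\nu_n}=\Gamma(\alpha'+1)\Gamma(\beta'+1)\,
\frac{n!^2\,\Gamma(n+N+\alpha+\beta+2)}{2^{\alpha+\beta+1}(N-n)!\,\Gamma(n+\alpha+1)^2\,\Gamma(\beta+1)^2},
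$$
and the last fraction is positive. Jacobi admissibility gives $\alpha',\beta'>-1$ by Theorem \ref{thJ}. So $\kappa Q(\lambda(n))\nu_n^N>0$ for $n\notin F_1$, and Theorem \ref{thH} proves the first claim.

Under Hahn admissibility, the same formula shows that the numbers $Q(\lambda(n))\nu_n$, $n\in\{0,\dots,N\}\setminus F_1$, have a common sign. The bound on $N$ makes every factor of $Q(\lambda(n))\nu_n$ positive for $n\ge N$. Taking $n=N$ shows that the common sign is positive, and the second claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} V.~\'E. Adler, A modification of Crum's method, Theoret. Math. Phys. 101 (1994), 1381--1386.

\bibitem{AIS} A.~A. Andrianov, M.~V. Ioffe and V.~P. Spiridonov, Higher-derivative supersymmetry and the Witten index, Phys. Lett. A 174 (1993), 273--279.

\bibitem{Bo} N. Bonneux, Exceptional Jacobi polynomials, arXiv:1804.01323.

\bibitem{CMMV} M.~J. Cantero, F. Marcell\'an, L. Moral and L. Vel\'azquez, Darboux transformations for CMV matrices, arXiv:1503.05003.

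\bibitem{Cr} M.~M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. Oxford (2) 6 (1955), 121--127.

\bibitem{Du} A.~J. Dur\'an, Exceptional Hahn and Jacobi orthogonal polynomials, J. Approx. Theory 214 (2017), 9--48; arXiv:1510.02579.

\bibitem{Du2} A.~J. Dur\'an, Corrigendum to the papers on exceptional orthogonal polynomials, J. Approx. Theory 253 (2020).

\bibitem{DP} A.~J. Dur\'an and M. P\'erez, Admissibility condition for exceptional Laguerre polynomials, J. Math. Anal. Appl. 424 (2015), 1042--1053.

\bibitem{GFGM} M.~\'A. Garc\'{\i}a-Ferrero, D. G\'omez-Ullate and R. Milson, Classification of exceptional Jacobi polynomials, arXiv:2409.02656.

\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials, J. Phys. A 47 (2014), 015203.

\bibitem{GGM2} D. G\'omez-Ullate, Y. Grandati and R. Milson, Corrigendum on the proof of completeness for exceptional Hermite polynomials, J. Approx. Theory 253 (2020), 105350; arXiv:1911.10602.

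\bibitem{KG} J. Kautsky and G.~H. Golub, On the calculation of Jacobi matrices, Linear Algebra Appl. 52/53 (1983), 439--455.

\bibitem{KLS} R. Koekoek, P.~A. Lesky and R.~F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, Berlin, 2010.

\bibitem{Kr} M.~G. Krein, On a continuous analogue of a Christoffel formula from the theory of orthogonal polynomials, Dokl. Akad. Nauk SSSR 113 (1957), 970--973.

\bibitem{OS} S. Odake and R. Sasaki, Dual Christoffel transformations, Prog. Theor. Phys. 126 (2011), 1--34.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\end{thebibliography}

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 33E30.

\noindent\textit{Key words and phrases}: Exceptional polynomials. Hahn polynomials. Jacobi polynomials. Admissibility. Completeness.

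\end{document}
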